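# Uniform asymptotics and sharp bounds for the subelliptic heat kernel on the CR sphere and the other Hopf fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the subelliptic heat kernel of the CR sphere equals the Heisenberg heat kernel at an explicit matching point, up to a factor $1+O(t)$, uniformly on the whole sphere. We also give one explicit asymptotic formula, with relative error $O(t/d^2)$, that holds across the cut locus, and matching upper and lower bounds at all points and times. The last two results also hold for the quaternionic and octonionic Hopf fibrations.

## 1. Introduction

### 1.1 Setting

Fix $n\ge1$ and $k\ge0$, and put $m=2k+1$. Write points of $S^{2n+m}\subset\mathbb R^{m+1}\times\mathbb R^{2n}$ as $(z,z')$, and let $o=(1,0,\dots,0)$. Set
$$c=|z|,\qquad \rho=|z'|,\qquad z_1=c\cos\theta,\quad 0\le\theta\le\pi .$$
Let $\Delta_m=\sum_{i<j\le m+1}(z_i\partial_j-z_j\partial_i)^2$ and $L=\Delta_{S^{2n+m}}-\Delta_m$. Let $p^{(k)}_t$ be the kernel of $e^{tL/2}$ with pole $o$, with respect to surface measure.

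For $k=0$, the function $P_t:=p_t^{(0)}$ is the CR heat kernel $P_C$ of Greiner [G]. The cases $(n,k)=(2l,1)$ and $(4,3)$ give the subelliptic heat kernels of the quaternionic Hopf fibration on $S^{4l+3}$ and the octonionic one on $S^{15}$ (Lemma 1).

For $\rho>0$ put
$$\varphi(\psi)=\arccos(c\cos\psi),\qquad F(\psi)=\tfrac12\big(\varphi^2-(\psi-\theta)^2\big),\qquad g(\varphi)=\frac{\sin\varphi-\varphi\cos\varphi}{\sin^3\varphi}.$$
Up to a change of variable, $2F$ is Greiner's action. From $\varphi'^2=1-\rho^2/\sin^2\varphi$ we get $F''=-\rho^2g(\varphi)<0$. Also $F'(0)=\theta$ and $F'(\pi)=\theta-\pi$. So $F$ has exactly one real critical point $\psi_0$. It lies in $[0,\pi]$, and
$$\theta=\rho^2\int_0^{\psi_0}g(\varphi(\psi))\,d\psi. \tag{1}$$
Define
$$\eta=\varphi(\psi_0),\qquad \tau=\psi_0-\theta=\frac{\eta}{\sin\eta}\,c\sin\psi_0,\qquad d=\frac{\rho\,\eta}{\sin\eta}.$$
Then $d^2=\eta^2-\tau^2=2F(\psi_0)$. On the cut locus $\{\rho=0,\ \theta>0\}$ put $\eta=\pi$, $\tau=\pi-\theta$ and $d^2=\theta(2\pi-\theta)$. In both cases $d\le\pi$ and $\partial_\theta(d^2/2)=\tau$. With $d(o)=0$, the function $d$ is the Carnot–Carathéodory distance from $o$; see [G, Theorem 1.24] and §5. Finally, put $\kappa=\tau/(c\sin\theta)$, extended by continuity away from $o$.

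The heat kernel of the Heisenberg group $\mathbb C^n\times\mathbb R$, at horizontal radius $\rho$ and height $\vartheta$, is the positive function [Ga]
$$h_t(\rho,\vartheta)=\frac1{(2\pi t)^{n+1}}\int_{\mathbb R}e^{-(\vartheta\psi+\frac12\rho^2\psi\cot\psi)/t}\Big(\frac{\psi}{\sin\psi}\Big)^n du,\qquad \psi=\psi_1+iu. \tag{2}$$
Here $\psi_1\in(-\pi,\pi)$ is arbitrary. To a point of the sphere we attach the height
$$\vartheta=d^2\,\frac{\eta-\sin\eta\cos\eta}{2\eta^2}\qquad(\vartheta=0\text{ at }o).$$
For $\rho>0$, the phase in (2) then has second derivative $-\rho^2g(\psi)$, critical point $\eta$ and critical value $d^2/2$. Thus $(\rho,\vartheta)$ is the Heisenberg point with the same $\rho$ and the same distance $d$.

### 1.2 Previous results

Greiner [G] derives an integral formula for $P_t$. He deduces small-time asymptotics at a fixed point, with separate formulas on and off the cut locus (Theorems 1.24(vii), 6.52 and 6.55). Such fixed-point asymptotics are also due to Baudoin–Bonnefont [BB] for $n=1$ and to Baudoin–Wang [BW1]. They were extended to the other Hopf fibrations in [BW2, BC].

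Several uniform statements are known.

- At the scale $d\lesssim\sqrt t$, the rescaled kernel converges to the Heisenberg kernel [BB, CM].
- Ben Arous's expansion [BA] is uniform on compact sets avoiding the pole and the cut locus. Fixed cut points are treated in [BBN, IT].
- On compact sets avoiding the pole, Neel and Sacchelli [NS] give a uniform Laplace-integral representation. In dimension $N$ they prove $t^{-N/2}\lesssim e^{d^2/2t}p_t\lesssim t^{-N+1/2}$. They note that interpolating between the diagonal and off-diagonal regimes is hard in general.
- The global bounds of Jerison and Sánchez-Calle [JS] have different constants in the two exponents.

Matching global bounds and uniform asymptotics are known in dilation-invariant settings, such as Heisenberg and H-type groups [HM, Li, E, LZ] and Grushin spaces [CLTY]. Matching bounds for the Riemannian sphere are due to Nowak, Sjögren and Szarek [NSS]. To my knowledge, no such result was known for a sub-Riemannian sphere, even for $SU(2)$.

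### 1.3 New results

All constants in the theorems depend only on $n$ and $k$.

**Theorem A.** For $0<t\le1$, uniformly on all of $S^{2n+1}$,
$$P_t=h_t(\rho,\vartheta)\,\big(1+O(t)\big).$$

**Theorem B.** Uniformly for all points of $S^{2n+m}$ and all $0<t\le\min(1,d^2)$,
$$p^{(k)}_t=\Big(\frac{\kappa}{2\pi t}\Big)^k\frac{e^{-d^2/2t}}{(2\pi)^nt^{n+1}}\sqrt{\frac{\eta^3}{\sin\eta-\eta\cos\eta}}\;\Big(\frac d\rho\Big)^{n-1}e^{-\rho d/t}I_{n-1}\Big(\frac{\rho d}t\Big)\Big(1+O\Big(\frac t{d^2}\Big)\Big).$$
Here $I_{n-1}$ is the modified Bessel function, and at $\rho=0$ the expression is read by continuity.

**Theorem C.** At all points of $S^{2n+m}$ and for $0<t\le1$,
$$p_t^{(k)}\asymp \frac1{t^{\,n+m}}\;\frac{(1+d^2/t)^{\,n-1-k}}{(1+\rho d/t)^{\,n-1/2}}\;e^{-d^2/2t}.$$
For $t\ge1$ one has $p^{(k)}_t\asymp1$.

The error terms in Theorems A and B cannot be improved in general; see the end of §5.

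At a fixed point with $\rho>0$, Theorem B recovers the formula of [BW1]. On the cut locus it gives
$$P_t=\frac{\theta^{n-1}(1-\theta/2\pi)^{n-1}}{2^n(n-1)!\;t^{2n}}\,e^{-\theta(2\pi-\theta)/2t}\big(1+O(t/\theta)\big).$$
For $n\ge2$ this corrects [G, (6.56)] and [BW1, §3.2] (arXiv versions), where the factor $(1-\theta/2\pi)^{n-1}$ is missing. Those computations keep only the leading term of the amplitude. The other terms have poles of higher order and contribute to the leading coefficient.

The idea of extracting a Bessel function from a loop around the first singularity comes from the Heisenberg case [HM, Li]. On the sphere the singularity is a pair of branch points at which the amplitude blows up. Lemma 6 replaces Greiner's integral by one with a closed-form amplitude, in which the Heisenberg group appears as the parameter value $\theta=0$. Cauchy estimates in the parameters then give the sharp errors.

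## 2. Preliminaries

From now on $0<t\le1$. Put $\Lambda=d^2/t$, $\lambda=\rho^2/t$ and $X=\rho d/t=\Lambda\sin\eta/\eta$. Define
$$\mathcal I(X)=X^{1-n}e^{-X}I_{n-1}(X),\qquad B(X)=\sqrt{2\pi X}\,e^{-X}I_{n-1}(X).$$
We use the following standard facts in the sector $|\arg X|\le\pi/3$. The entire function $\mathcal I$ has no zeros there, including $X=0$. For $|X|\ge\frac12$ we have $|B|\asymp1$, $B=1+O(1/X)$ and $B'=O(X^{-2})$.

We shall compare three quantities:
$$U=t^{n+1}e^{-n^2t/2}e^{\Lambda/2}P_t,\qquad U_H=t^{n+1}e^{\Lambda/2}h_t(\rho,\vartheta),$$
$$A=(2\pi)^{-n}\sqrt{\frac{\eta^3}{\sin\eta-\eta\cos\eta}}\;\Lambda^{n-1}\mathcal I(X).$$
Both $A$ and, by scaling, $U_H$ depend only on $(\eta,\Lambda)$. We have
$$A\asymp\Lambda^{n-1}(1+X)^{1/2-n},\qquad\text{so } A\gtrsim\Lambda^{-1/2}\text{ for }\Lambda\ge1. \tag{3}$$
For $\rho>0$ we can also write
$$A=b(\eta)\lambda^{-1/2}B(X),\qquad b(\eta)=(2\pi)^{-n-1/2}\Big(\frac\eta{\sin\eta}\Big)^ng(\eta)^{-1/2}. \tag{4}$$

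We use Laplace's method in the following uniform form. Suppose that on $[-u_0,u_0]$ the complex functions $\Phi$ and $a$ are bounded in $C^4$ and $C^2$, that $\Phi(0)=\Phi'(0)=0$, and that $\operatorname{Re}\Phi\gtrsim u^2$. Then for $\lambda\ge1$,
$$\int_{-u_0}^{u_0}e^{-\lambda\Phi}a\,du=\sqrt{\frac{2\pi}{\lambda\Phi''(0)}}\,\big(a(0)+O(1/\lambda)\big). \tag{5}$$

Let $q_t(\cos\varphi)$ be the kernel of $e^{t\Delta/2}$ on the round sphere $S^{2n+1}$ at distance $\varphi$. Part (a) of the next lemma is the formula of [BB, BW1, G]. Part (b) for $k=1$ is in [BW2].

**Lemma 1.**

(a) For every real $\psi_1$, with $\psi=\psi_1+iu$,
$$P_t=(2\pi t)^{-1/2}\int_{\mathbb R}e^{(\psi-\theta)^2/2t}q_t(c\cos\psi)\,du .$$

(b) $p_t^{(k)}=(e^{nt}/2\pi)^kD^kP_t$, where $D=-(c\sin\theta)^{-1}\partial_\theta$.

(c) In the Hopf cases, $p_t^{(k)}$ is the heat kernel of half the horizontal Laplacian.

*Proof.* Let $Z_j^{(k)}(c\cos\theta)$ be the reproducing kernel at $o$ of the spherical harmonics of degree $j$ on $S^{2n+m}$. The operator $\Delta_m$ preserves these harmonics, and $-\Delta_m\le j(j+m-1)$ on them. Hence $-L\ge2nj$ on them, and
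$$p^{(k)}_t=\sum_je^{-j(j+2n+m-1)t/2}\,e^{-t\Delta_m/2}Z^{(k)}_j(c\cos\theta)$$
converges in $C^\infty$.

(a) Here $\Delta_1=\partial_\theta^2$. The Gaussian integral in (a) sends $e^{i\nu\psi}$ to $e^{\nu^2t/2}e^{i\nu\theta}$, so it acts as $e^{-t\Delta_1/2}$. The function $Z_j^{(0)}(c\cos\psi)$ is a trigonometric polynomial of degree at most $j$, and so is bounded by $Z^{(0)}_j(1)e^{j|u|}$. This justifies termwise integration.

(b) The derivative formula for Gegenbauer polynomials gives $(Z_j^{(k)})'=2\pi Z^{(k+1)}_{j-1}$. In the variable $s=\cos\theta$ we have $\Delta_m=(1-s^2)\partial_s^2-ms\partial_s$ and $D=c^{-1}\partial_s$. Thus $D\Delta_m=(\Delta_{m+2}-m)D$. Applying $D$ to the series gives $Dp_t^{(k)}=2\pi e^{-nt}p_t^{(k+1)}$.

(c) The horizontal Laplacian is $\Delta_{S^{2n+m}}$ minus the Laplacian of the totally geodesic fibres. On each fibre $c$ is constant, and if $c>0$ the map $z/|z|$ is an isometry of the fibre onto $S^m$. So the horizontal Laplacian equals $L$ on functions of $(c,\theta)$. Each $Z_j^{(k)}$ is a finite sum of eigenfunctions of this type, so the two heat kernels at $o$ agree. ∎

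The classical formula for $q_t$ (see [BW1] or [G]) is
$$q_t(\cos\varphi)=\frac{e^{n^2t/2}}{(2\pi t)^{n+1/2}}\sum_{j\in\mathbb Z}e^{-(\varphi+2\pi j)^2/2t}\,V(\varphi+2\pi j),\qquad V(\varphi)=e^{\varphi^2/2t}\Big(\frac{-t}{\sin\varphi}\partial_\varphi\Big)^ne^{-\varphi^2/2t}. \tag{6}$$
Write the sum as $e^{-\varphi^2/2t}v_t(\varphi)$, and put $v_0=(\varphi/\sin\varphi)^n$. The functions $v_t$, $v_0$ and $g$ are even and holomorphic for $|\operatorname{Re}\varphi|<\pi$. They are therefore holomorphic functions of $\xi=\cos\varphi\in\mathbb C\setminus(-\infty,-1]$.

**Lemma 2.**

(a) For $0<\delta<1$ and $|\operatorname{Re}\varphi|\le\pi-\delta$, we have $v_t=v_0+O_\delta(te^{-|\operatorname{Im}\varphi|/2})$.

(b) For $|\operatorname{Re}\varphi|\le\pi$ and $r\ge0$, we have $|q_t^{(r)}(\cos\varphi)|\lesssim_r t^{-2n-2r-1/2}e^{-\operatorname{Re}(\varphi^2)/2t}$.

*Proof.* (a) By induction, $V\sin^n\varphi$ is a polynomial in $\varphi$, $\cot\varphi$ and $t$, equal to $\varphi^n$ at $t=0$. In the strip, $\operatorname{Re}((\varphi+2\pi j)^2-\varphi^2)\ge4\pi\delta|j|$. This gives (a) for $|\varphi|\ge1$. The maximum principle gives it for $|\varphi|\le1$.

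(b) Up to a bounded factor, $q_t$ is the $n$th derivative in $\xi$ of the entire function $t^{-1/2}\sum_je^{-(\varphi+2\pi j)^2/2t}$. This function is $O(t^{-1/2}e^{-\operatorname{Re}(\varphi^2)/2t})$. Now $\operatorname{Re}(\varphi^2)$ is continuous in $\xi\in\mathbb C$, and $|d\varphi^2/d\xi|\lesssim1+|1+\xi|^{-1/2}$. So $\operatorname{Re}(\varphi^2)$ varies by $O(t)$ on discs of radius $t^2$. Apply Cauchy's estimate on these discs. ∎

The next lemma is a quantitative counterpart of [G, Theorem 6.16].

**Lemma 3.** For $\rho>0$ and real $u$,
$$\operatorname{Re}F(\psi_0+iu)-F(\psi_0)\gtrsim\rho^2\min(u^4,|u|),$$
with an absolute constant.

*Proof.* By symmetry and continuity, assume $u>0$, $c>0$ and $0<\psi_0<\pi$. Write $\varphi(\psi_0+iu)=\varphi_1+i\varphi_2$. Then
$$\cos\varphi_1\cosh\varphi_2=c\cos\psi_0\cosh u=\cos\eta\cosh u,\qquad \sin\varphi_1\sinh\varphi_2=c\sin\psi_0\sinh u .$$
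If $\sinh\varphi_2>c\sinh u$, then also $\cosh\varphi_2>c\cosh u$, which gives $\cos^2\varphi_1+\sin^2\varphi_1<1$. Hence $0\le\sinh\varphi_2\le c\sinh u$, and so $u-\varphi_2\ge(1-c)\tanh u$.

The quantity to be bounded is $\frac12(\varphi_1^2-\eta^2+u^2-\varphi_2^2)$. If $\eta\ge\pi/2$, then $\varphi_1\ge\eta$. If $\eta<\pi/2$, then $\varphi_1\le\eta$ and
$$\tfrac12(\eta^2-\varphi_1^2)\le\int_{\varphi_1}^\eta\tan s\,ds=\log\frac{\cosh u}{\cosh\varphi_2}=\int_{\varphi_2}^u\tanh s\,ds .$$
In both cases the quantity is at least
$$\int_{\varphi_2}^u(s-\tanh s)\,ds\ge\tfrac12(1-c)\tanh u\,\Big(\frac u2-\tanh\frac u2\Big).$$
Finally, $1-c\ge\rho^2/2$. ∎

## 3. Away from the cut locus

In §§3–4 we take $k=0$ and identify $z$ with $ce^{i\theta}$. For parameters $x,y$ put
$$\xi(u)=x\cosh u-iy\sinh u=\cos\varphi_u,\qquad \Phi(u)=\int_0^u(u-s)\,g(\varphi_s)\,ds .$$
At a point of the sphere with $\rho>0$, take $(x,y)=(c\cos\psi_0,c\sin\psi_0)$, so that $x=\cos\eta$. Lemma 1(a) gives
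$$U=\frac{t^{n+1}e^{-n^2t/2}}{\sqrt{2\pi t}}\int_{\mathbb R}e^{(d^2+(\tau+iu)^2)/2t}\,q_t(\xi(u))\,du. \tag{7}$$
As long as $\xi$ avoids $(-\infty,-1]$, we have $F(\psi_0+iu)-F(\psi_0)=\rho^2\Phi(u)$. The integrand of (7), including the prefactor, is then $(2\pi)^{-n-1}e^{-\lambda\Phi(u)}v_t(\varphi_u)$.

**Proposition 4 (region I).** Fix $\rho_0>0$. On $\{\rho\ge\rho_0\}$ we have $d\asymp\kappa\asymp1$ and $U=A(1+O(t))$. The function $d^2$ is smooth in $z$, and every partial derivative of $U$ in $(z_1,z_2)$ is $O(A)$.

*Proof.* Put $\zeta=x+iy$. Then $z=\zeta e^{-i\tau}$, where $\tau=y\eta/\sin\eta$ and $\eta=\arccos x$. This smooth map of the open unit disc preserves circles about $0$. It has positive angular derivative by (1), and its differential at $0$ is the identity. So it is a diffeomorphism, and $x,y,\tau,d^2$ are smooth in $z$.

By (1), $d\theta/d\psi_0\asymp1$, and $\psi_0\mapsto\theta$ fixes $0$ and $\pi$. Hence $\kappa=\eta\sin\psi_0/(\sin\eta\sin\theta)\asymp1$.

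By compactness we may assume that $t$ is small. Choose $u_0$ so that, for $|u|\le u_0$, $\xi(u)$ stays in a compact subset of $\mathbb C\setminus(-\infty,-1]$ and $\operatorname{Re}\Phi\gtrsim u^2$. By (5) and Lemma 2(a), this interval contributes $b(\eta)\lambda^{-1/2}(1+O(t))$ to (7). All $z$-derivatives of $\Phi$ are $O(u^2)$, so all $z$-derivatives of this contribution are $O(\lambda^{-1/2})$.

For $|u|>u_0$, Lemmas 2(b) and 3 bound the integrand and each of its $z$-derivatives by $Ct^{-C}e^{C|u|-|u|/(Ct)}$. This part is exponentially small. Now use (4). ∎

**Proposition 5 (region II).** For every $K>0$ there is $\rho_0>0$ such that the following hold on $\{0<\rho\le\rho_0,\ \theta\le K\rho^2\}$.

(a) $U=U_H(1+O(t))$.

(b) $U=A(1+O(1/\Lambda))$ for $\Lambda\ge1$.

(c) $d\asymp\rho$, $\ \kappa\asymp\rho^{-2}$, $\ |\partial_\theta^jd^2|\lesssim d^{2-2j}$ and $|\partial^j_\theta U|\lesssim d^{-2j}(1+\lambda)^{-1/2}$.

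Moreover, for every $\delta>0$, we have $U_H=A(1+O_\delta(1/\Lambda))$ when $\eta\le\pi-\delta$ and $\Lambda\ge1$.

*Proof.* Fix a small $\delta>0$. Let $\Omega\subset\mathbb C^2$ be the $\delta'$-neighbourhood of the arc $\Sigma=\{(\cos\psi,\sin\psi):|\psi|\le\pi-\delta\}$. On $\Omega$ we have $\xi(u)=\cos(\psi+iu)+O(\delta'\cosh u)$ for some such $\psi$. If $\delta'$ is small, it follows that $|\operatorname{Re}\varphi_u|\le\pi-\delta/2$ and $|\operatorname{Im}\varphi_u|=|u|+O(1)$.

So $g(\varphi_u)$ and $v_t(\varphi_u)$ are holomorphic on $\Omega$ and are $O(e^{-|u|/2})$. After shrinking $\Omega$, the function $\Phi$ and its first derivatives in $x,y$ are $O(\min(u^2,|u|))$.

Letting $c\to1$ in Lemma 3, with $\psi_0$ fixed, gives $\operatorname{Re}\Phi\gtrsim\min(u^4,|u|)$ on $\Sigma$. Since $\Phi''(0)=g(\psi)>0$, this improves to $\operatorname{Re}\Phi\gtrsim\min(u^2,|u|)$. The same bound then holds on $\Omega$ if $\delta'$ is small enough.

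For $0\le t\le1$, with $\lambda>0$ as an independent variable, put
$$G_t(x,y,\lambda)=(2\pi)^{-n-1}\int_{\mathbb R}e^{-\lambda\Phi(u)}v_t(\varphi_u)\,du .$$
Lemma 2(a) and (5) give, on $\Omega$,
$$|G_t|\lesssim(1+\lambda)^{-1/2},\qquad |G_t-G_0|\lesssim t(1+\lambda)^{-1/2}, \tag{8}$$
$$G_0=b(\arccos x)\,\lambda^{-1/2}+O(\lambda^{-3/2})\qquad(\lambda\ge1). \tag{9}$$
The main term in (9) does not depend on $y$. By Cauchy's estimates, $\partial_yG_0$ and $\partial_y^2G_0$ are therefore $O((1+\lambda)^{-3/2})$ near $\Sigma$. The substitution $u\mapsto-u$ shows that $G_0$ is even in $y$. Hence, at real points near $\Sigma$,
$$|\partial_yG_0|\lesssim|y|(1+\lambda)^{-3/2}. \tag{10}$$

By (2) with $\psi_1=\eta$, we have $U_H=G_0(\cos\eta,\sin\eta,\lambda)$ for $\eta\le\pi-\delta$. In this range $\lambda\asymp X\asymp\Lambda$, so (4), (8) and (9) give the last assertion. Since $h_1$ is positive and continuous, we also get $U_H\asymp(1+\lambda)^{-1/2}$.

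Now choose $\delta$ with $\int_0^{\pi-\delta}g>K$. By (1), for small $\rho_0$ we have $\psi_0\le\pi-\delta$ throughout the region. Then also $\eta\le\pi-\delta$, and $\theta\asymp\rho^2\psi_0$. This gives $d\asymp\rho$ and $\kappa\asymp\rho^{-2}$.

By (7), $U=G_t(\cos\eta,y,\lambda)$, where $y=c\sin\psi_0$ satisfies $\sin^2\eta-y^2=\rho^2$. So (8) and (10) give
$$|U-U_H|\lesssim t(1+\lambda)^{-1/2}+\rho^2(1+\lambda)^{-3/2}\lesssim t\,U_H .$$
This is (a), and (b) follows.

Finally, $\partial_\theta=(\rho^2g(\eta))^{-1}\partial_{\psi_0}$, and both $g(\eta)$ and $d^2/\rho^2$ are holomorphic functions of $x$. The derivative bounds in (c) follow from (8) and Cauchy's estimates. ∎

## 4. Near the cut locus

### 4.1 A new integral formula

For $0<\theta\le\pi$ put
$$\theta^*=2\pi-\theta,\qquad \sigma=\frac{1-c}{1+c}\le\rho^2,\qquad \varepsilon=\sqrt{\sigma\theta^*/\theta},\qquad \ell=\theta/t .$$
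We regard $(\theta,\varepsilon,\ell)$ as the independent variables, so that $\sigma=\theta\varepsilon^2/\theta^*$ and $t=\theta/\ell$. Throughout this section $\varepsilon$ is small; in particular $c\ge\frac12$. Define
$$\beta(\alpha)=\arctan(\sigma\cot\alpha),\qquad f(\alpha)=\Big(\frac{\theta^*}2-\alpha\Big)\Big(1-\frac{2\beta}\theta\Big),\qquad W=\frac{2\sin\alpha}{(1+\sigma)\cos\beta},$$
$$N=(n-1)!\,t^{n-1}\operatorname*{Res}_{\gamma=0}\frac{(\pi-\alpha-\beta-\gamma)\,e^{\gamma(\theta^*-2\alpha)/t}}{\sin^n\gamma},\qquad a(\alpha)=2W^{-n}N .$$
The function $N$ is a polynomial in $\alpha,\beta,\theta,t$. At $t=0$ it equals $(\pi-\alpha-\beta)(\theta^*-2\alpha)^{n-1}$.

For $|\operatorname{Re}\alpha|\le\pi/2$ and $|\alpha|>|\varepsilon|/2$ we have $|\sigma\cot\alpha|\lesssim|\varepsilon|$. So on this set $\beta$ is given by the power series of $\arctan$, and $f$ and $a$ are holomorphic. For a contour $\Gamma$ put
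$$M_\Gamma(\theta,\varepsilon,\ell)=\frac1{(2\pi)^n}\,\frac1{2\pi i}\int_\Gamma e^{-\ell f(\alpha)}a(\alpha)\,d\alpha .$$
We write $M_\pm$ for the upward lines $\operatorname{Re}\alpha=\pm\pi/2$, and $M_\circ$ for the positively oriented circle $|\alpha|=\frac12$.

**Lemma 6.** We have $t^{n+1}e^{-n^2t/2}P_t=M_++E$, where $|\partial_\theta^rE|\lesssim t^{-r}e^{-\pi^2/t}$ for all $r\ge0$, the derivatives being taken at fixed $\rho,t$.

*Proof.* Use Lemma 1(a) on the line $\psi=\pi/2+iu$. There $\varphi=\pi/2+i\varphi_2$ with $\sinh\varphi_2=c\sinh u$. By (6),
$$t^{n+1}e^{-n^2t/2}P_t=(2\pi)^{-n-1}\sum_j\int_{\mathbb R} e^{((\psi-\theta)^2-(\varphi+2\pi j)^2)/2t}\,V(\varphi+2\pi j)\,du .$$
For $j\ne0$,
$$\operatorname{Re}\big((\psi-\theta)^2-(\varphi+2\pi j)^2\big)\le\pi^2/4-(\pi/2+2\pi j)^2\le-2\pi^2|j| .$$
Also $|V(\varphi+2\pi j)|\lesssim(1+|j|)^Ce^{-|u|/2}$. These terms form $E$ and satisfy the stated bounds.

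For $j=0$, Cauchy's formula in the variable $\cos\varphi$ gives
$$e^{-\varphi^2/2t}V(\varphi)=(n-1)!\,t^{n-1}\operatorname*{Res}_{\gamma=0}\frac{(\varphi-\gamma)e^{-(\varphi-\gamma)^2/2t}}{(\cos(\varphi-\gamma)-\cos\varphi)^n}.$$
So this term equals $(2\pi)^{-n}(2\pi i)^{-1}(n-1)!\,t^{n-1}T(0)$, where
$$T(s)=\int_{u\in\mathbb R}\operatorname*{Res}_{\gamma=0}\frac{(\varphi-\gamma)\,e^{((\psi+s\gamma-\theta)^2-(\varphi-\gamma)^2)/2t}}{(\cos(\varphi-\gamma)-c\cos(\psi+s\gamma))^n}\,(d\psi+s\,d\varphi).$$

We claim that $T(0)=T(1)$. Up to a constant factor, $T(s)$ is the integral of the closed 2-form
$$\frac{w_2\,e^{((w_1-\theta)^2-w_2^2)/2t}}{(\cos w_2-c\cos w_1)^n}\,dw_1\wedge dw_2$$
over the tube $(u,\gamma)\mapsto(\psi+s\gamma,\varphi-\gamma)$, $|\gamma|=\gamma_0$. On this tube
$$\cos w_2-c\cos w_1=\gamma(\cosh\varphi_2+sc\cosh u)+O(\gamma_0^2\cosh u).$$
For small $\gamma_0$ this has modulus $\asymp\gamma_0\cosh u$, for all $s\in[0,1]$. The exponential is $O_t(e^{C\gamma_0|u|/t})$. If $\gamma_0$ is small compared with $t$, the form decays exponentially along the tubes. Stokes' theorem proves the claim.

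At $s=1$ the denominator is exactly $\big((\sin\varphi+c\sin\psi)\sin\gamma\big)^n$, and the exponent is $-F/t+\gamma(\psi+\varphi-\theta)/t$. Substitute
$$\alpha=\pi-\tfrac12(\psi+\varphi),\qquad\beta=\tfrac12(\psi-\varphi).$$
The relation $\cos\varphi=c\cos\psi$ becomes $\tan\alpha\tan\beta=\sigma$. As $\beta$ is purely imaginary, it equals $\beta(\alpha)$. Moreover
$$F=\tfrac12(\theta-2\beta)(\theta^*-2\alpha)=\theta f,\qquad \psi+\varphi-\theta=\theta^*-2\alpha,\qquad\sin\varphi+c\sin\psi=W .$$
Finally $d\psi+d\varphi=-2\,d\alpha$, and $\alpha$ runs down the line $\operatorname{Re}\alpha=\pi/2$. So the term $j=0$ equals $M_+$. ∎

The functions $f$ and $a$ extend analytically to $\theta=0$. There, with $\psi=\pi-\alpha$,
$$f=\psi+\frac{\varepsilon^2}\pi\psi\cot\psi,\qquad a=\Big(\frac\psi{\sin\psi}\Big)^n .$$
Comparison with (2) gives
$$M_+(0,\varepsilon,\ell)=h_1\big(\varepsilon\sqrt{2\ell/\pi},\,\ell\big). \tag{11}$$

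### 4.2 The saddle point

Now allow complex parameters with $\operatorname{dist}(\theta,[0,\pi])<\frac12$, $|\varepsilon|<\varepsilon_0$ and $|\ell|>2$, where $\varepsilon_0$ is small. For $|\varepsilon|/2<|\alpha|\le\frac12$ we have $\beta=O(\varepsilon)$ and $\beta/\theta=\frac{\varepsilon^2}{\theta^*\alpha}(1+O(\alpha^2))$. Hence
$$f=\frac{\theta^*}2-\alpha-\frac{\varepsilon^2}\alpha+O(\varepsilon^2),\qquad a=\pi\Big(\frac{\theta^*}2\Big)^{n-1}\alpha^{-n}\big(1+a_1(\alpha)+O(1/\ell)\big), \tag{12}$$
where $a_1=O(\alpha)$ is holomorphic and independent of $\ell$.

In particular $f(\varepsilon w)=\theta^*/2-\varepsilon(w+1/w+O(\varepsilon))$ for $\frac12<|w|<2$. By Rouché's theorem there is a unique critical point $\alpha_0=\varepsilon w_0$ with $w_0$ near $1$. The function $w_0=1+O(\varepsilon)$ is holomorphic in $(\theta,\varepsilon)$, including at $\varepsilon=0$. Define
$$\eta=\pi-\alpha_0-\beta(\alpha_0),\qquad\Lambda=2\ell f(\alpha_0),\qquad X=\Lambda\sin\eta/\eta,\qquad Y=2\varepsilon\ell .$$
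Then
$$f(\alpha_0)=\frac{\theta^*}2-2\varepsilon+O(\varepsilon^2),\qquad \pi-\eta=\frac{2\pi\varepsilon}{\theta^*}(1+O(\varepsilon)),\qquad X=Y(1+O(\varepsilon)). \tag{13}$$
All the error terms here are holomorphic functions of $(\theta,\varepsilon)$.

For real parameters with $\theta>0$, these definitions agree with the earlier ones. This is immediate if $\varepsilon=0$. If $\varepsilon>0$, then $\alpha_0$ is real, and $\psi=\pi-\alpha+\beta$ is a local coordinate near it in which $\theta f=F$. So $\alpha_0$ corresponds to $\psi_0$. In the same way, for $\theta=0$ they give the values $(\eta,\Lambda)$ of the Heisenberg point in (11).

**Proposition 7.** There are $\varepsilon_1,\ell_1>0$ such that, for $0\le\theta\le\pi$, $0\le\varepsilon\le\varepsilon_1$ and $\ell\ge\ell_1$,
$$e^{\Lambda/2}M_+=A\,(1+R),\qquad |R|\le\tfrac12 .$$
For every product $\mathcal D$ of the operators $\partial_\theta$, $\varepsilon\partial_\varepsilon$, $\ell\partial_\ell$, including the empty one, we have $|\mathcal DR|\lesssim1/\ell$ and $|\mathcal DA|\lesssim A$.

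*Proof.* **Reduction to the loop.** For real parameters, $\operatorname{Im}\alpha\cdot\operatorname{Im}(\beta/\theta)\le0$. So $\operatorname{Re}f$ is bounded below on $\{|\operatorname{Re}\alpha|\le\pi/2,\ |\alpha|\ge\frac12\}$, while $a$ decays exponentially there. Hence $M_+=M_\circ+M_-$.

On $\operatorname{Re}\alpha=-\pi/2$ the function $\beta/\theta$ is purely imaginary. Thus $\operatorname{Re}f\ge\theta^*/2+\pi/2\ge f(\alpha_0)+\pi/2$. It follows that $e^{\Lambda/2}M_-$ and all its $\mathcal D$-derivatives are $O(e^{-\ell})$.

Now restrict the complex parameters to $|\arg\varepsilon|<\pi/8$ and $|\arg\ell|<\pi/8$. There $A$ is holomorphic and $|A|\asymp|\ell|^{n-1}(1+|Y|)^{1/2-n}$. By Cauchy's estimates, and continuity at $\varepsilon=0$, it suffices to prove on this domain that
$$e^{\Lambda/2}M_\circ=A\,(1+O(1/\ell)). \tag{14}$$

**Case $|Y|\le1$.** Here $|\varepsilon|\le1/(2|\ell|)$. Integrate over $\alpha=w/\ell$, $|w|=1$. By (12) and (13),
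$$\Lambda/2-\ell f(\alpha)=-Y+w+\frac{Y^2}{4w}+O(1/\ell).$$
We have $\frac1{2\pi i}\oint e^{w+Y^2/4w}w^{-n}dw=(Y/2)^{1-n}I_{n-1}(Y)$. Therefore
$$e^{\Lambda/2}M_\circ=(2\pi)^{-n}\pi(\theta^*\ell)^{n-1}\big(\mathcal I(Y)+O(1/\ell)\big).$$
By (13), $A=(2\pi)^{-n}\pi(\theta^*\ell)^{n-1}\mathcal I(Y)(1+O(\varepsilon))$. Since $|\mathcal I(Y)|\asymp1$, (14) follows.

**Case $|Y|\ge1$.** By (12), for $\frac23<|w|<\frac32$,
$$\ell\big(f(\alpha_0w)-f(\alpha_0)\big)=Y\Big(1-\frac{w+w^{-1}}2+\varepsilon\chi(w)\Big),\qquad a_1(\alpha_0w)=\varepsilon\omega(w).$$
Here $\chi$ and $\omega$ are uniformly bounded, holomorphic and independent of $\ell$, and $\chi(1)=\chi'(1)=0$. Keep $\chi$, $\omega$ and $Y$ fixed, and introduce an auxiliary complex variable $s$:
$$J(s)=\sqrt{\frac Y{2\pi}}\int_{-\pi}^\pi e^{-Y(1-\cos\nu+s\chi(e^{i\nu}))}\,e^{i(1-n)\nu}\big(1+s\,\omega(e^{i\nu})\big)\,d\nu .$$
There is $s_0>0$, depending only on the bounds for $\chi$ and $\omega$, such that for $|s|\le s_0$ the exponent has real part at most $-|Y|\nu^2/C$. By (5),
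$$J(s)=J_\infty(s)+O(1/Y),\qquad J_\infty(s)=\frac{1+s\omega(1)}{\sqrt{1-s\chi''(1)}},\qquad|J_\infty|\asymp1 .$$
Also $J(0)=B(Y)$ exactly. So $J(s)-J_\infty(s)B(Y)$ is $O(1/Y)$ and vanishes at $s=0$. Decrease $\varepsilon_0$ so that $\varepsilon_0<s_0$. The Schwarz lemma gives
$$J(\varepsilon)=J_\infty(\varepsilon)B(Y)+O(\varepsilon/Y),\qquad\text{where }\ \varepsilon/Y=1/(2\ell).$$
Likewise, (13) and $B'=O(Y^{-2})$ give $B(Y)=B(X)+O(1/\ell)$.

Integrating over $\alpha=\alpha_0e^{i\nu}$, we get
$$e^{\Lambda/2}M_\circ=(2\pi)^{-n}\pi\Big(\frac{\theta^*}{2\alpha_0}\Big)^{n-1}(2\pi Y)^{-1/2}\big(J(\varepsilon)+O(1/\ell)\big).$$
On the other hand, $A$ equals $\ell^{-1/2}B(X)$ times a nonvanishing holomorphic function of $(\theta,\varepsilon)$. Hence
$$e^{\Lambda/2}M_\circ=Q(\theta,\varepsilon)\,A\,(1+O(1/\ell))$$
with $Q$ holomorphic and independent of $\ell$.

To find $Q$, fix real $\theta\in(0,\pi)$ and $\varepsilon>0$, and let $\ell\to\infty$. This means $t\to0$ at a fixed point with $\rho>0$. The terms $E$ and $M_-$ are negligible, so Proposition 4 gives $Q=1$. By the identity theorem $Q\equiv1$. This proves (14). ∎

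Fix $K$ so large that $\varepsilon\le\varepsilon_1/2$ on **region III**, defined as $\{\theta>0,\ \theta\ge K\rho^2\}$. This is possible because $\varepsilon^2\le2\pi/K$ there.

**Corollary 8.** If $K$ is large enough, then in region III we have $d^2\asymp\theta$, $\kappa\asymp d^{-2}$ and $|\partial_\theta^jd^2|\lesssim d^{2-2j}$. For large $\Lambda$ we also have $U=A(1+O(1/\Lambda))$ and $|\partial_\theta^jU|\lesssim d^{-2j}A$. The derivatives are taken at fixed $\rho,t$.

*Proof.* In the variables $(\theta,\varepsilon,\ell)$, the operator $\theta\partial_\theta$ at fixed $\rho,t$ is
$$\theta\partial_\theta-\frac\pi{\theta^*}\,\varepsilon\partial_\varepsilon+\ell\partial_\ell .$$
Since $d^2=2\theta f(\alpha_0)$, (13) gives $\partial_\theta^j(d^2-\theta\theta^*)=O(\varepsilon\theta^{1-j})$ at fixed $\rho$. This proves the claims on $d^2$, and shows that $\Lambda\asymp\ell$.

It also gives $\tau=\pi-\theta+O(\varepsilon)$ and $\partial_\theta\tau=-1+O(\varepsilon/\theta)$. As $\tau=0$ at $\theta=\pi$, we get $\tau\asymp\pi-\theta$. Hence $\kappa\asymp1/\theta$.

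The claims on $U=e^{\Lambda/2}(M_++E)$ follow from Proposition 7. Indeed $\partial^j_\theta(e^{\Lambda/2}E)=O(t^{-j}e^{-\pi^2/2t})$, which is negligible by (3). ∎

## 5. Proofs of the theorems

With $K$ as in Corollary 8, take $\rho_0$ from Proposition 5. Regions I, II and III then cover the sphere minus $o$.

### Proof of Theorem A

We may assume that $t$ is small, since otherwise both kernels are $\asymp1$ by positivity and compactness. By continuity we may omit $o$. It suffices to show $U=U_H(1+O(t))$. In region II this is Proposition 5(a).

**Region III with $\theta\le\theta_1$,** where $\theta_1$ is a small constant. By (13) there are
$$\varepsilon'=\varepsilon(1+O(\theta)),\qquad\ell'=\ell(1+O(\theta))$$
such that $(0,\varepsilon',\ell')$ has the same $(\eta,\Lambda)$ as $(\theta,\varepsilon,\ell)$. By (11), $U_H=e^{\Lambda/2}M_+(0,\varepsilon',\ell')$.

Suppose $\ell\ge2\ell_1$. The two parameter triples have the same $A$, and Proposition 7 gives
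$$R(\theta,\varepsilon,\ell)-R(0,\varepsilon',\ell')=O(\theta/\ell)=O(t).$$

Suppose instead $\ell\le2\ell_1$, so that $\theta=O(t)$. On $\operatorname{Re}\alpha=\pi/2$ the two exponents $\ell f$ have real parts bounded below, and they differ by $O(t(1+|\alpha|))$. The amplitudes are $O(e^{-|\alpha|/2})$, and they differ by $O(te^{-|\alpha|/2})$. So the two values of $M_+$ differ by $O(t)$. Moreover $M_+(0,\varepsilon',\ell')\asymp1$ by (11).

In both cases $M_+(\theta,\varepsilon,\ell)=M_+(0,\varepsilon',\ell')(1+O(t))$. The term $e^{\Lambda/2}E=O(e^{-\pi^2/2t})$ is negligible, because $U_H\gtrsim t^{1/2}$.

**The remaining points.** Here $d\gtrsim1$, so $1/\Lambda\lesssim t$. Proposition 4 and Corollary 8 give $U=A(1+O(t))$. Also $U_H=A(1+O(1/\Lambda))$. For $\eta$ near $\pi$ this is Proposition 7 at $\theta=0$, and otherwise it is the last assertion of Proposition 5. ∎

### Proof of Theorem B for large $\Lambda$

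In all three regions we have shown that $\kappa\asymp d^{-2}$ and $U=A(1+O(1/\Lambda))$. We claim that also
$$|D^jU|\lesssim d^{-4j}A,\qquad |D^jd^2|\lesssim d^{2-4j}. \tag{15}$$
To handle the zeros of $c\sin\theta$, we use the identity $H'(s)/s=\int_0^1H''(rs)\,dr$ for smooth even $H$. It shows that each application of $D$ costs at most two ordinary derivatives.

- In region I, $D=\partial_{z_1}-(z_1/z_2)\partial_{z_2}$, and $U$ and $d^2$ are even in $z_2$. Apply Proposition 4.
- In region II, $U$ and $d^2$ are even in $\theta$. The segment $[0,\theta]$ lies in region II, and along it $d\asymp\rho$ and $A\asymp(1+\lambda)^{-1/2}$. Apply Proposition 5(c).
- In region III with $\theta\le\pi/2$, we have $c\sin\theta\asymp d^2$. Apply Corollary 8 directly.
- In region III with $\theta\ge\pi/2$, the functions $U$ and $d^2$ are even about $\pi$. The segment $[\theta,\pi]$ lies in region III. Along it $d\asymp1$, and $A$ varies by a bounded factor by (3). Apply Corollary 8.

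This proves (15). By Lemma 1(b),
$$p_t^{(k)}=(2\pi)^{-k}\,e^{(nk+n^2/2)t}\,t^{-n-1}\,D^k\big(e^{-d^2/2t}U\big).$$
Expand by Leibniz's rule. By (15), a term with $r$ factors of the form $D^jd^2/t$ is $O(\Lambda^rd^{-4k}Ae^{-\Lambda/2})$. Since $D(d^2/2)=-\kappa$, the only term with $r=k$ is
$$(\kappa/t)^kUe^{-\Lambda/2}\asymp\Lambda^kd^{-4k}Ae^{-\Lambda/2}.$$
So there is $\Lambda_0$ such that
$$p_t^{(k)}=\Big(\frac\kappa{2\pi t}\Big)^kt^{-n-1}A\,e^{-\Lambda/2}\big(1+O(1/\Lambda)\big)\qquad(\Lambda\ge\Lambda_0). \tag{16}$$
This is the formula of Theorem B. Enlarge $\Lambda_0$ so that the relative error is at most $\frac12$.

### Proof of Theorem C and end of the proof of Theorem B

The operator $L$ is the sum of the squares of those rotation fields that involve a $z'$-coordinate. These fields are divergence free and satisfy Hörmander's condition. We use three classical results.

1. Léandre's theorem [Le] says that $-2t\log p_t^{(k)}$ tends to the squared Carnot–Carathéodory distance. By (16), that distance is $d$.
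2. For $0<t\le1$, Jerison and Sánchez-Calle [JS] prove
$$C^{-1}\mathrm{vol}(\sqrt t)^{-1}e^{-Cd^2/t}\le p^{(k)}_t\le C\,\mathrm{vol}(\sqrt t)^{-1}e^{-d^2/Ct},$$
where $\mathrm{vol}(r)$ is the volume of the ball of radius $r$ about $o$.
3. At $o$ the fields span $2n$ directions, and their first brackets span the other $m$. So $\mathrm{vol}(\sqrt t)\asymp t^{n+m}$ by [NSW].

Hence $p_t^{(k)}\asymp t^{-n-m}$ for $\Lambda\le\Lambda_0$. Since $X\le\Lambda$, this is Theorem C in that range. It also gives Theorem B for $1\le\Lambda\le\Lambda_0$, where the main term is $\asymp t^{-n-m}$.

For $\Lambda\ge\Lambda_0$, Theorem C follows from (16), (3) and $\kappa\asymp d^{-2}$. For $t\ge1$, the maximum principle gives $\min p^{(k)}_1\le p^{(k)}_t\le\max p^{(k)}_1$. ∎

### Sharpness of the error terms

Take $n=2$, $k=0$ and $\rho=0$. Then $\beta=0$ and
$$a(\alpha)=\frac{(\pi-\alpha)(\theta^*-2\alpha)-t}{2\sin^2\alpha}.$$
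The residue at $\alpha=0$ gives $e^{\Lambda/2}M_\circ=(\Lambda-4)/(8\pi)$, also when $\theta=0$. So for fixed $\theta\in(0,\pi]$, up to exponentially small relative errors as $t\to0$,
$$P_t=e^{2t}\,\frac{d^2-4t}{8\pi t^4}\,e^{-d^2/2t},\qquad h_t(0,\vartheta)=\frac{d^2-4t}{8\pi t^4}\,e^{-d^2/2t}.$$
The ratio in Theorem A is therefore $e^{2t}$, and the ratio in Theorem B is $e^{2t}(1-4t/d^2)$. Neither error term can be reduced in order.
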